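\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{geometry}
\allowdisplaybreaks
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\A}{\mathbb{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Fragmentation with size diffusion]{The Fragmentation Equation with
Size Diffusion: A Direct Proof of Well-Posedness and Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Lauren\c{c}ot and Walker on the
generation, analyticity, compactness, and exponential stabilization of the
fragmentation-diffusion semigroup in weighted $L_1$-spaces. The full operator
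is treated at once, by means of Kato's inequality and a maximum principle for
the adjoint equation, and no perturbation theorem for semigroups is needed.
The proof also identifies the generator in the space of finite mass and yields
exponential convergence whenever the fragmentation rate stays away from zero
for large sizes.
\end{abstract}

\maketitle

\section{Introduction}\label{S.1}

This note gives a self-contained proof of the generation and convergence
theorems obtained by Lauren\c{c}ot and Walker \cite{LW} for the fragmentation
equation with size diffusion
\begin{subequations}\label{FD}
\begin{align}
\partial_t\phi(t,x)-\partial_x^2\phi(t,x)
 &=-a(x)\phi(t,x)+\int_x^\infty a(y)b(x,y)\phi(t,y)\rd y\,,\\
\phi(t,0)&=0\,,\qquad \phi(0,x)=f(x)\,,
\end{align}
\end{subequations}
where $t>0$ and $x>0$. The unknown $\phi(t,x)$ is the density of particles of
size $x$ at time $t$. A particle of size $y$ splits at rate $a(y)$ into
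fragments distributed according to $b(\cdot,y)$, and the diffusion rate is set
to one as in \cite{LW}. The model comes from the study of microtubules
\cite{FHL} and ice crystals \cite{FJMOS}. Steady states for power law rates are
constructed in \cite{Lau}, and \cite{BLL} gives an account of the theory without
diffusion.

Our standing hypotheses are that $a$ and $b$ are nonnegative and measurable, with
\begin{equation}\label{H.0}
a\in L_{\infty,loc}([0,\infty))\,,\qquad
\int_0^y xb(x,y)\rd x=y\,,\quad y>0\,.
\end{equation}
The second condition says that breakup preserves the mass
$M_1(f):=\int_0^\infty xf(x)\rd x$. For $m\ge1$, we put
$X_m:=L_1((0,\infty),x^m\mathrm{d}x)$ and $X_{1,m}:=X_1\cap X_m$. Then
\eqref{FD} is the Cauchy problem in $X_{1,m}$ for the operator
\begin{equation*}
\begin{split}
\dom(\A_m)&:=\{f\in X_{1,m}\ :\ f''\in X_{1,m}\,,\ af\in X_{1,m}\,,\ f(0)=0\}\,,\\
\A_mf&:=f''-af+Bf\,,\qquad Bf(x):=\int_x^\infty a(y)b(x,y)f(y)\rd y\,.
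\end{split}
\end{equation*}
That $f(0)$ and $Bf$ make sense is checked in Section~\ref{S.2}. The generation
theorem reads as follows.

\begin{theorem}\label{T.1}
Let \eqref{H.0} hold.
\begin{itemize}
\item[(a)] The operator $\A_1$ is closable, and its closure generates a positive,
strongly continuous semigroup of contractions on $X_1$ which preserves $M_1$.
\item[(b)] Let $m>1$ and suppose that, for some $\delta_2\in(0,1)$,
\begin{equation}\label{H.1}
\int_0^y x^2b(x,y)\rd x\le(1-\delta_2)y^2\,,\qquad y>0\,.
\end{equation}
Then $\A_m$ generates a positive, strongly continuous, analytic semigroup on
$X_{1,m}$ which preserves $M_1$.
\item[(c)] If, in the situation of \textup{(b)}, $a(x)\to\infty$ as $x\to\infty$,
then $e^{t\A_m}$ is compact on $X_{1,m}$ for every $t>0$.
\end{itemize}
\end{theorem}

This is \cite[Theorem~1.1]{LW}, with a more precise part~(a): there, some
extension of $\A_1$ is shown to be a generator, but it is not identified. The
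second theorem describes the long-term behavior.

\begin{theorem}\label{T.2}
Let \eqref{H.0} and \eqref{H.1} hold, and suppose that
\begin{equation}\label{H.2}
\liminf_{x\to\infty}a(x)\in(0,\infty]\,.
\end{equation}
Then there is exactly one $\psi_1\in\bigcap_{r\ge1}\dom(\A_r)$ with
$M_1(\psi_1)=1$ which spans $\ker(\A_m)$ for all $m>1$, and $\psi_1>0$ in
$(0,\infty)$. For each $m>1$, there are $N_m\ge1$ and $\nu_m>0$ such that
\begin{equation}\label{decay}
\|e^{t\A_m}f-M_1(f)\psi_1\|_{X_{1,m}}\le N_me^{-\nu_mt}\|f\|_{X_{1,m}}\,,
\qquad t\ge0\,,\ f\in X_{1,m}\,.
\end{equation}
Zero is an algebraically simple eigenvalue of $\A_m$, and the remaining spectrum
lies in $\{\re\lambda\le-\nu_m\}$.
\end{theorem}

Theorem~\ref{T.2} contains \cite[Theorem~1.5]{LW}, which requires $a>0$, $b>0$,
and $a(x)\to\infty$. It also contains \cite[Proposition~1.6]{LW}, where the
lower limit in \eqref{H.2} is finite and the question of convergence is left
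open.

To our knowledge, the proofs in \cite{LW} are the only ones available; the
sequels \cite{LW2,LW3} quote the results. Three semigroups are constructed in
\cite{LW} in succession. The heat semigroup comes first. The term $-af$ is then
added through the theory of absorption semigroups \cite{AB}, and the term $Bf$
through the Kato--Voigt theorem \cite{Voi} for $m=1$ and Miyadera's theorem for
$m>1$. At each stage, the ranges $1<m<3$ and $m\ge3$ need different arguments.
The convergence result rests on Schauder's fixed point theorem, a separate
uniqueness argument, and the cyclicity of the boundary spectrum of positive
semigroups.

None of these tools is used here. In Section~\ref{S.2} we choose a smooth weight
which works for all $m\ge1$ and prove one weighted inequality for the full
operator, which shows that a shift of $\A_m$ is dissipative. The main new step
is in Section~\ref{S.3}. Since fragments are smaller than their parent,
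$\sinh(\sqrt\lambda x)$ is a supersolution of the adjoint resolvent equation,
whatever $a$ and $b$ are. The resulting maximum principle gives both the range
condition of the Lumer--Phillips theorem and positivity. In Section~\ref{S.4},
the weighted inequality bounds $af$ by $(\lambda-\A_m)f$ uniformly for $\lambda$
in a half-plane, which reduces analyticity to an estimate for $\lambda f-f''$.
In Section~\ref{S.5}, the steady state and the spectral gap come from mass
conservation and the Fredholm alternative.

Several ingredients are borrowed. Formula \eqref{rep}, the use of Kato's
inequality \cite{Kat72} with a weight, and the source of compactness are those of
\cite{LW}. The passage from \eqref{H.1} to other weights is known for powers
\cite[Theorem~5.1.47]{BLL}. Deriving analyticity in $L_1$ from a separate bound
on the potential term is an idea from the theory of Schr\"odinger operators, see
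\cite{Kat86,AB}. The Lumer--Phillips theorem is applied to the closure of
growth-fragmentation operators in \cite{EPW,BG}, where the range condition is
obtained by iteration and moment estimates. Dividing by a positive supersolution
is a classical device \cite{PW}. Finally, the study of eigenfunctions through
their modulus and the splitting into a dissipative and a localized part are
standard in Krein--Rutman theory, see \cite{MS,FGM}.

\section{Auxiliary Results}\label{S.2}

From now on, \eqref{H.0} holds and $m\ge1$ is fixed. Functions are complex-valued
unless stated otherwise, and integrals without limits are over $(0,\infty)$. We
write $\A:=\A_m$, $X:=X_{1,m}$, $E:=\dom(\A_m)$, and
\begin{equation*}
w(x):=x(1+x^2)^{(m-1)/2}\,,\qquad \|f\|:=\int w|f|\rd x\,,\qquad
\|f\|_E:=\|f\|+\|f''\|+\|af\|\,.
\end{equation*}
The norm $\|\cdot\|$ is equivalent to that of $X_{1,m}$, and it is the norm of
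$X_1$ when $m=1$. With the pairing $\int\varphi f\rd x$, the dual space $X'$
consists of the measurable functions $\varphi$ for which $\varphi/w$ is
essentially bounded.

We use three textbook facts on strongly continuous semigroups.
\begin{itemize}
\item[(F1)] If $A$ is densely defined, $\|(\lambda-A)f\|\ge(\lambda-\omega)\|f\|$
for all $\lambda>\omega$ and $f\in\dom(A)$, and $\lambda-A$ has dense range for
some $\lambda>\omega$, then $A$ is closable and its closure generates a
semigroup bounded by $e^{\omega t}$ (Lumer--Phillips,
\cite[Theorem~II.3.15]{EN}).
\item[(F2)] If $A$ is a generator and $\lambda(\lambda-A)^{-1}$ is bounded on a
right half-plane, then the semigroup is analytic
\cite[Proposition~2.1.11]{Lun}.
\item[(F3)] An analytic semigroup whose generator has no spectrum in
$\{\re\lambda\ge0\}$ decays exponentially in operator norm. Indeed, the spectrum
is closed and lies in a sector, so that the spectral bound is negative, and this
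bound equals the growth bound \cite[Corollary~IV.3.12]{EN}.
\end{itemize}

The formal adjoint of $\A$ is
\begin{equation*}
L\varphi:=\varphi''-a\varphi+aK\varphi\,,\qquad\text{where}\quad
K\varphi(y):=\int_0^y\varphi(x)b(x,y)\rd x\,.
\end{equation*}
By \eqref{H.0},
\begin{equation}\label{K}
0\le Kh\le h\quad\text{whenever $h(x)/x$ is nonnegative and nondecreasing.}
\end{equation}
This applies to $h=w$, so that Fubini's theorem gives
\begin{equation}\label{B}
\|Bf\|\le\|af\|\,,\qquad \int\varphi\,Bf\rd x=\int af\,K\varphi\rd x\,,
\qquad f\in E\,,\ \varphi\in X'\,.
\end{equation}
In particular, $\A$ is bounded from $E$ to $X$. We first record how $L$ acts on
the weight.

\begin{lemma}\label{L.w}
Let $\omega:=3m(m-1)$. Then $0\le w''\le\omega w$ and $-aw\le Lw\le\omega w$. If
$m>1$ and \eqref{H.1} holds, then there is $\delta\in(0,1)$ such that
\begin{equation}\label{Lw}
-Lw(x)\ge\Big(\delta a(x)-\frac{\omega}{1+x^2}\Big)w(x)\,,\qquad x\ge1\,.
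\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives
\begin{equation*}
0\le\frac{w''(x)}{w(x)}=\frac{(m-1)(3+mx^2)}{(1+x^2)^2}\le\frac{\omega}{1+x^2}\,,
\end{equation*}
and the first claims follow with \eqref{K}. Next, let $p:=(m-1)/2>0$ and
$c:=\min\{1,p\}$. For $0<x<y$ and $y\ge1$, the number
$z:=(1+x^2)/(1+y^2)\in(0,1)$ satisfies $1-z^p\ge c(1-z)\ge c(1-x/y)/2$. Hence,
by \eqref{H.0} and \eqref{H.1},
\begin{equation*}
1-\frac{Kw(y)}{w(y)}=\int_0^y(1-z^p)\,\frac{xb(x,y)}{y}\rd x
\ge\frac{c\delta_2}{2}=:\delta\,,\qquad y\ge1\,,
\end{equation*}
which yields \eqref{Lw}.
\end{proof}

The next lemma allows us to compute with test functions only, so that no
boundary terms arise.

\begin{lemma}\label{L.E}
The space $E$ is complete and contains $C_c^\infty((0,\infty))$ as a dense
subspace. For each $R>0$, the map $f\mapsto\mathbf{1}_{(0,R)}f$ is compact from
$E$ to $X$.
\end{lemma}

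\begin{proof}
If $f$ and $f''$ belong to $X$, then
\begin{equation}\label{rep}
f(x)=\int_x^\infty(y-x)f''(y)\rd y\,.
\end{equation}
Indeed, the two sides differ by an affine function, which is zero because $f$ is
integrable on $(1,\infty)$ and the right-hand side tends to zero at infinity.
Thus $f\in C([0,\infty))\cap C^1((0,\infty))$ and
$f'(x)=-\int_x^\infty f''\rd y$. Since $w(x)/x$ is nondecreasing and at least
one, \eqref{rep} and Fubini's theorem give
\begin{equation}\label{emb}
\sup|f|\le\|f''\|\,,\qquad
\int|f'|\rd x\le\int\frac{w}{x}\,|f'|\rd x\le\|f''\|\,.
\end{equation}
The condition $f(0)=0$ is therefore closed, and $E$ is complete. Moreover,
bounded sets of $E$ are bounded in $W_1^1(0,R)$, which embeds compactly in
$L_1(0,R)$. This proves the last claim.

For the density, fix a smooth nondecreasing function $\chi$ with $\chi=0$ on
$[0,1]$ and $\chi=1$ on $[2,\infty)$, and let $\chi_n(x):=\chi(nx)-\chi(x/n)$ for
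$n\ge2$. The derivatives of $\chi_n$ are supported in $[1/n,2/n]\cup[n,2n]$, and
$|x\chi_n'|+|x^2\chi_n''|\le C$. For $f\in E$, we obtain
\begin{equation*}
\|2\chi_n'f'+\chi_n''f\|\le C\int_{(0,2/n)\cup(n,\infty)}\frac{w}{x}\,|f'|\rd x
+C\sup_{[0,2/n]}|f|+\frac{C}{n^2}\|f\|\,,
\end{equation*}
which tends to zero by \eqref{emb} and $f(0)=0$. With dominated convergence, this
shows that $\chi_nf\to f$ in $E$. As $a$ is locally bounded, it remains to
mollify $\chi_nf$.
\end{proof}

We now come to the weighted inequality for the full operator.

\begin{lemma}\label{L.K}
For $f\in E$ and any complex-valued $q\in L_\infty(0,\infty)$,
\begin{equation}\label{Kato}
\int\big(w\re q-Lw\big)|f|\rd x\le\|qf-\A f\|\,.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous on $E$ by Lemma~\ref{L.w} and \eqref{B}, so we may take
$f\in C_c^\infty((0,\infty))$. Let $g:=qf-\A f$ and
$r:=(|f|^2+\varepsilon^2)^{1/2}$ with $\varepsilon>0$. From $rr'=\re(\bar ff')$ we
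get $|r'|\le|f'|$, and then
$rr''=\re(\bar ff'')+|f'|^2-|r'|^2\ge\re(\bar ff'')$. Since $f''=(q+a)f-Bf-g$, it
follows that
\begin{equation*}
r''\ge(\re q+a)\frac{|f|^2}{r}-B|f|-|g|\,.
\end{equation*}
We integrate against $w$. As $r-\varepsilon$ has compact support in $(0,\infty)$,
\begin{equation*}
\int w''(r-\varepsilon)\rd x\ge\int w(\re q+a)\frac{|f|^2}{r}\rd x
-\int a|f|\,Kw\rd x-\|g\|\,.
\end{equation*}
Letting $\varepsilon\to0$ gives \eqref{Kato}.
\end{proof}

Our last tool is the strong maximum principle in one dimension.

\begin{lemma}\label{L.G}
Let $I$ be $[0,\infty)$ or $(0,\infty)$, let $\lambda\ge0$, and let
$u\in W^2_{1,loc}(I)$ satisfy $u\ge0$ and $u''\le(\lambda+a)u$. If
$u(x_0)=u'(x_0)=0$ for some $x_0\in I$, then $u\equiv0$.
\end{lemma}

\begin{proof}
On a compact subinterval of $I$ containing $x_0$, Taylor's formula gives
\begin{equation*}
0\le u(x)=\int_{x_0}^x(x-y)u''(y)\rd y\le C\Big|\int_{x_0}^xu(y)\rd y\Big|\,,
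\end{equation*}
and Gronwall's lemma applies on either side of $x_0$.
\end{proof}

\section{The Fragmentation-Diffusion Semigroup}\label{S.3}

Only \eqref{H.0} is assumed in this section. We start with the maximum principle
for the adjoint equation.

\begin{lemma}\label{L.M}
Let $\lambda>0$ and let $\varphi,\eta\in X'$ be real-valued functions with
\begin{equation}\label{adj}
\int\varphi\,(\lambda-\A)f\rd x=\int\eta f\rd x\,,\qquad
f\in C_c^\infty((0,\infty))\,.
\end{equation}
If $\eta\le0$, then $\varphi\le0$.
\end{lemma}

\begin{proof}
By \eqref{B}, the identity \eqref{adj} means that
\begin{equation*}
\varphi''=(\lambda+a)\varphi-aK\varphi-\eta
\end{equation*}
in the sense of distributions. Since $|\varphi|+|K\varphi|+|\eta|\le Cw$, the
right-hand side is bounded on bounded intervals. Thus
$\varphi\in W^2_{\infty,loc}([0,\infty))$, and $|\varphi|\le Cw$ forces
$\varphi(0)=0$.

Let $h(x):=\sinh(\sqrt\lambda x)$. Then $h''=\lambda h$, and $Kh\le h$ by
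\eqref{K}. The quotient $\varphi/h$ tends to zero at infinity and extends
continuously to $x=0$ with value $\varphi'(0)/h'(0)$. Suppose that $\varphi$ is
positive somewhere. Then $\varphi/h$ attains a maximum $c>0$ at some
$x_0\in[0,\infty)$. The function $u:=ch-\varphi$ is nonnegative and satisfies
$u(x_0)=u'(x_0)=0$. For $x_0>0$ this holds because $x_0$ is an interior minimum
point of $u$, and for $x_0=0$ because $c=\varphi'(0)/h'(0)$. Moreover,
$K\varphi\le cKh\le ch$, so that
\begin{equation*}
u''=\lambda ch-(\lambda+a)\varphi+aK\varphi+\eta\le(\lambda+a)u\,.
\end{equation*}
Lemma~\ref{L.G} gives $\varphi/h\equiv c$, contradicting the decay of $\varphi/h$.
\end{proof}

\begin{proposition}\label{P.G}
The operator $\A$ is closable. Its closure $\overline{\A}$ generates a positive,
strongly continuous semigroup on $(X,\|\cdot\|)$ which is bounded by
$e^{\omega t}$ and preserves $M_1$.
\end{proposition}

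\begin{proof}
Let $\lambda>\omega$. Since $Lw\le\omega w$, Lemma~\ref{L.K} gives
$(\lambda-\omega)\|f\|\le\|(\lambda-\A)f\|$ for $f\in E$. If $\varphi\in X'$
annihilates the range of $\lambda-\A$, then so do its real and imaginary parts,
because $\A$ has real coefficients. Applying Lemma~\ref{L.M} with $\eta=0$ to
these functions and to their negatives shows that $\varphi=0$. The range is thus
dense by the Hahn--Banach theorem. As $E$ is dense in $X$, (F1) applies.

The resolvent $(\lambda-\overline{\A})^{-1}$ preserves real-valued functions. Its
adjoint therefore maps each nonpositive $\eta\in X'$ to a real-valued solution
$\varphi$ of \eqref{adj}, and $\varphi\le0$ by Lemma~\ref{L.M}. Hence the
resolvent is positive, and so is $e^{t\overline{\A}}$, which is the strong limit
of $(1-t\overline{\A}/n)^{-n}$.

Finally, $L\varphi=0$ for $\varphi(x)=x$ by \eqref{H.0}. Consequently
$M_1(\overline{\A}f)=0$ for $f\in C_c^\infty((0,\infty))$, and this extends by
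density to $E$ and then to $\dom(\overline{\A})$. The semigroup thus preserves
$M_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.1}~(a)]
This is Proposition~\ref{P.G} for $m=1$, where $w(x)=x$ and $\omega=0$.
\end{proof}

\begin{remark}\label{R.1}
It is asked in \cite{LW} whether $\A_1$ is itself the generator. In general it is
not. Take $a(x)=x$, $b(x,y)=2/y$ for $x<y$, and $f_n(x):=x^{-3}\zeta_n(x)$, where
$\zeta_n(x):=\chi(x)-\chi(x/n)$ with $\chi$ as in the proof of Lemma~\ref{L.E}.
Then $f_n$, $f_n''$, and
$(Bf_n-af_n)(x)=\int_x^\infty y^{-2}\zeta_n'(y)\rd y$ are bounded in $X_1$, while
$\|af_n\|_{X_1}\ge\log(n/2)$. The graph norm is thus not equivalent to
$\|\cdot\|_E$, and $\A_1$ is not closed by the open mapping theorem.
\end{remark}

\section{Analyticity and Immediate Compactness}\label{S.4}

We need one estimate for the second derivative alone.

\begin{lemma}\label{L.H}
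If $\re\lambda>2\omega$ and $f\in E$, then
$|\lambda|\,\|f\|\le2\|\lambda f-f''\|$.
\end{lemma}

\begin{proof}
We may take $f\in C_c^\infty((0,\infty))$. For $\re\mu>0$, consider the Dirichlet
Green function
\begin{equation*}
G_\mu(x,y):=\frac{e^{-\mu|x-y|}-e^{-\mu(x+y)}}{2\mu}
=\frac12\int_{|x-y|}^{x+y}e^{-\mu s}\rd s\,.
\end{equation*}
It is symmetric, and the second expression shows that $|G_\mu|\le G_{\re\mu}$.
Two integrations by parts give
\begin{equation}\label{Green}
u(x)=\int G_\mu(x,y)\,(\mu^2u-u'')(y)\rd y
\end{equation}
whenever $u\in C^2([0,\infty))$ vanishes at zero and $u$, $u'$, $u''$ grow at
most polynomially.

Let $\mu$ be the square root of $\lambda$ with $\sigma:=\re\mu>0$. Then
$\sigma^2=(|\lambda|+\re\lambda)/2$, so that $\sigma^2w-w''\ge|\lambda|w/2$ by
Lemma~\ref{L.w}. Using \eqref{Green} first for $(f,\mu)$ and then for
$(w,\sigma)$, we obtain
\begin{equation*}
\frac{|\lambda|}{2}\|f\|\le\iint(\sigma^2w-w'')(x)\,G_\sigma(x,y)\,
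|(\lambda f-f'')(y)|\rd y\rd x=\|\lambda f-f''\|\,.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.1}~(b)]
Let $\re\lambda>2\omega+\|a\|_{L_\infty(0,1)}$, $f\in E$, and $g:=(\lambda-\A)f$.
By Lemma~\ref{L.w}, the inequality $w\re\lambda-Lw\ge\delta aw$ holds both on
$(0,1)$ and on $[1,\infty)$. Lemma~\ref{L.K} therefore gives
\begin{equation}\label{af}
\delta\|af\|\le\|g\|\,.
\end{equation}
Since $\lambda f-f''=g-af+Bf$, it follows from \eqref{B} and \eqref{af} that
$\|\lambda f-f''\|\le\kappa\|g\|$ with $\kappa:=1+2/\delta$. By Lemma~\ref{L.H},
\begin{equation}\label{sect}
|\lambda|\,\|f\|\le2\kappa\|g\|\,,\qquad \|f''\|\le3\kappa\|g\|\,.
\end{equation}
For one fixed $\lambda$, the bounds \eqref{af} and \eqref{sect} show that the
graph norm of $\A$ is equivalent to the complete norm $\|\cdot\|_E$. Hence
$\A=\overline{\A}$, and $\A$ generates a positive, mass-preserving semigroup by
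Proposition~\ref{P.G}. As $\kappa$ does not depend on $\lambda$, the semigroup is
analytic by \eqref{sect} and (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.1}~(c)]
For large $R$ and $f\in E$, we have
$\|f-\mathbf{1}_{(0,R)}f\|\le\|f\|_E/\inf_{[R,\infty)}a$. By Lemma~\ref{L.E}, the
embedding of $E$ in $X$ is thus a norm limit of compact operators, hence compact.
For $t>0$, analyticity implies that $e^{t\A}$ is bounded from $X$ to $E$, so that
it is compact on $X$.
\end{proof}

\section{Steady States and Convergence}\label{S.5}

In this section, $m>1$ and \eqref{H.0}, \eqref{H.1}, and \eqref{H.2} hold. We
first determine the possible eigenfunctions for the closed right half-plane.

\begin{lemma}\label{L.P}
Let $f\in E\setminus\{0\}$ satisfy $\A f=\lambda f$ with $\re\lambda\ge0$. Then
$\lambda=0$, and $f$ is a constant multiple of a function which is positive in
$(0,\infty)$.
\end{lemma}

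\begin{proof}
Let $r:=|f|$. By positivity, $r\le|e^{\lambda t}f|=|e^{t\A}f|\le e^{t\A}r$ for
$t\ge0$. The functions $r$ and $e^{t\A}r$ have the same mass and therefore
coincide. Thus $r\in E$ and $\A r=0$. In particular, $r''=ar-Br\le ar$. At a zero
of $r$ in $(0,\infty)$, the derivative $r'$ would vanish as well, so that $r>0$
in $(0,\infty)$ by Lemma~\ref{L.G}.

Now $s:=f/r$ belongs to $W^2_{1,loc}((0,\infty))$. Differentiating $|s|^2=1$
gives $\re(\bar ss')=0$ and $\re(\bar ss'')=-|s'|^2$, whence
$\re(\bar sf'')=r''-r|s'|^2$. Since $|Bf|\le Br$, we find
\begin{equation*}
0\le r\re\lambda=\re(\bar s\,\A f)\le\A r-r|s'|^2=-r|s'|^2
\qquad\text{a.e. in }(0,\infty)\,.
\end{equation*}
Hence $s$ is constant, and $\lambda f=s\,\A r=0$.
\end{proof}

When $a(x)\to\infty$, the next lemma is immediate from the compact embedding of
$E$ in $X$. The proof below covers the weaker assumption \eqref{H.2}.

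\begin{lemma}\label{L.F}
For $\re\lambda\ge0$, the operator $\lambda-\A:E\to X$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
By \eqref{H.2} and \eqref{Lw}, there are $R\ge1$ and $\varepsilon>0$ such that
$-Lw\ge\varepsilon w$ on $[R,\infty)$. With
$V:=(\omega+\varepsilon)\mathbf{1}_{(0,R)}$, Lemma~\ref{L.K} for $q=\lambda+V$
gives
\begin{equation*}
\varepsilon\|f\|\le\|(\lambda+V-\A)f\|\,,\qquad f\in E\,,\ \re\lambda\ge0\,.
\end{equation*}
So, if the resolvent set of $\A-V$ contains a point of $\{\re\lambda\ge0\}$, then
it contains the open disc of radius $\varepsilon$ around that point. It contains
all large real numbers by a Neumann series, and thus the whole closed half-plane.
Consequently, $\lambda-\A$ differs from an isomorphism by the multiplication by
$V$, which is compact from $E$ to $X$ by Lemma~\ref{L.E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.2}]
By mass conservation, the closed hyperplane $Y:=\{f\in X:M_1(f)=0\}$ is invariant
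under the semigroup and contains the range of $\A$.

\medskip
\noindent\textbf{Step~1.} Since $\A$ is not onto, its kernel is nontrivial by
Lemma~\ref{L.F}. By Lemma~\ref{L.P}, the kernel meets $Y$ only at zero, and it is
therefore spanned by a single positive function $\psi_1$, which is determined by
$M_1(\psi_1)=1$. As $\ker(\A_{m'})\subset\ker(\A_m)$ for $m'>m$, this function
does not depend on $m>1$. In particular, it belongs to $\dom(\A_r)$ for all
$r\ge1$.

\medskip
\noindent\textbf{Step~2.} The restriction of the semigroup to $Y$ is analytic,
with generator $\A_Y:=\A|_{E\cap Y}$. We claim that $\lambda-\A_Y$ is bijective
from $E\cap Y$ onto $Y$ for $\re\lambda\ge0$. If $\lambda\ne0$, then
$\lambda-\A:E\to X$ is bijective by Lemmas~\ref{L.P} and~\ref{L.F}, and the claim
follows from $M_1((\lambda-\A)f)=\lambda M_1(f)$. For $\lambda=0$, the range of
$\A$ has codimension one by Step~1 and Lemma~\ref{L.F}, so that it equals $Y$,
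and the claim follows from $E=\mathbb{C}\psi_1\oplus(E\cap Y)$.

By (F3), there are $N\ge1$ and $\nu_m>0$ such that
$\|e^{t\A}g\|\le Ne^{-\nu_mt}\|g\|$ for $g\in Y$ and $t\ge0$. The choice
$g=f-M_1(f)\psi_1$ gives \eqref{decay}. Finally, $\A=0\oplus\A_Y$ on
$X=\mathbb{C}\psi_1\oplus Y$, and the spectrum of $\A_Y$ lies in
$\{\re\lambda\le-\nu_m\}$. This proves the spectral assertions.
\end{proof}

\end{document}
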